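\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\chy}{\int\! d\Omega_{\mathrm{CHY}}\;}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\A}{\mathcal{A}}

\title{\bf Scattering Equations and Scalar Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the complete ordered $n$-point tree amplitude of $\phi^p$-theory, for every $p$, is obtained by inserting a single $(n-2)\times(n-2)$ determinant into the Cachazo--He--Yuan formula for $\phi^3$-theory. Its entries are at most linear in the Mandelstam invariants, and neither a sum over diagrams nor a kinematic normalization factor is needed. A determinant of the same size describes an arbitrary potential; it depends on auxiliary parameters, which are removed by a limit or, exactly, by a finite average. The same integrands give open-string integrals whose field theory limits are these amplitudes.
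\end{abstract}

\section{Introduction}\label{sec:intro}

The formalism of Cachazo, He and Yuan (CHY) expresses a tree amplitude of $n$ massless particles as a sum over the $(n-3)!$ solutions of the scattering equations \cite{CHY1,CHY2,CHY3},
\begin{equation}\label{SE}
S_\ell\equiv\sum_{r\neq \ell}\frac{s_{\ell r}}{z_\ell-z_r}=0\,,\qquad s_{\ell r}=(k_\ell+k_r)^2\,.
\end{equation}
Much of its appeal is that one short integrand replaces all Feynman diagrams. For $\phi^3$-theory this integrand is the square of a Parke--Taylor factor, as proved in ref.~\cite{DG}.

Scalar theories with higher vertices have not shared this simplicity. The CHY formula for $\phi^4$-theory contains a sum over connected perfect matchings, with at least one term for each diagram \cite{CHY3}. Using the integration rules of ref.~\cite{Rules}, Baadsgaard, Bjerrum-Bohr, Bourjaily and Damgaard extended the formalism to all $\phi^p$ and mixed interactions \cite{BBBD}. Their construction uses one integrand per diagram, and divides it by an off-shell $\phi^3$ amplitude for every higher vertex. They also pointed out that the $\phi^4$ formula has no evident generalization to other $p$.

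Several other descriptions have been found since. There are string-like integrals for $\phi^p$-theory, whose numerators prevent a direct transcription to the scattering equations \cite{Dual}, and weighted sums over Stokes polytopes and accordiohedra \cite{BLR,Raman,AJK}. Higher vertices can also be generated by sending masses or invariants of a cubic theory to infinity \cite{Lam,CGU}. Closest in aim to the present work, Arkani-Hamed, Figueiredo, Frost and Salvatori gave tropical integrals for general colored Lagrangians, with step-function numerators that require no list of diagrams \cite{AFFS}. To our knowledge, no comparably compact integrand is known on the undeformed equations (\ref{SE}).

In this paper we construct such integrands. We first show that for \emph{any} weights attached to the cubic vertices of planar diagrams, the weighted sum of diagrams is the CHY integral of one determinant, equation (\ref{master}). We then find weights that reproduce higher vertices. For $\phi^p$-theory they are fixed by counting legs modulo $p-2$, and the result is (\ref{phip}). For a general potential no such counting is available. We show instead that all of its vertices are generated by one cubic vertex built from divided differences, which leads to (\ref{general}).

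The plan is as follows. Section~\ref{sec:rules} recalls the one integration rule that we need. The determinant formula is stated, illustrated and proved in section~\ref{sec:det}, together with its string theory counterpart. In section~\ref{sec:scalars} we apply it to $\phi^p$-theory and to arbitrary potentials, and compare the results with earlier ones. Section~\ref{sec:concl} contains our conclusions.

\section{Logarithmic Integrands, and a Rule for Their Integration}\label{sec:rules}

Throughout, $n\geq4$ and the kinematics are generic. In the gauge $(z_1,z_{n-1},z_n)=(0,1,\infty)$, the CHY integral of an integrand $\mathcal{I}$ is
\begin{equation}\label{measure}
\chy\mathcal{I}\equiv\sum_{\text{solutions}}\;\frac{\lim_{z_n\to\infty}z_n^4\,\mathcal{I}}{\det\big(-\partial S_\ell/\partial z_r\big)_{2\leq \ell,r\leq n-2}}\,.
\end{equation}
The sign in the Jacobian removes a conventional factor $(-1)^{n-3}$. The Parke--Taylor factor is
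\begin{equation}
\PT\equiv\frac{1}{(z_1-z_2)(z_2-z_3)\cdots(z_n-z_1)}\,.
\end{equation}

A rational function $I$ with the M\"obius weight of $\PT$ defines a top form $I\,d^nz/\mathrm{vol}\,SL(2,\mathbb{C})$ on the moduli space $\mathcal{M}_{0,n}$. We call $I$ \emph{logarithmic} if this form is regular on $\mathcal{M}_{0,n}$ and has at most simple poles on the boundary divisors of $\overline{\mathcal{M}}_{0,n}$. Any wedge product of $n-3$ $d\log$'s of cross-ratios has this property. The boundary divisors correspond to the factorization channels $A$, and $n-3$ of them meet in one point $P_\Gamma$ for each cubic tree $\Gamma$. If $I_L$ and $I_R$ are logarithmic, then
\begin{equation}\label{logrule}
\chy I_L\,I_R=\sum_{\Gamma}\frac{\mathrm{Res}_\Gamma I_L\;\,\mathrm{Res}_\Gamma I_R}{\prod_{A\in\Gamma}s_A}\,.
\end{equation}
Here $s_A=(\sum_{\ell\in A}k_\ell)^2$, and $\mathrm{Res}_\Gamma$ is the iterated residue of the form at $P_\Gamma$, taken in the same order for both factors. For two Parke--Taylor factors this is the bi-adjoint formula of ref.~\cite{CHY2}. The general statement is due to Mizera \cite{Mizera}, building on ref.~\cite{Matsumoto}; a complete proof is given by Theorem~1.3 and Corollary~1.4 of ref.~\cite{MH}.

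Planar diagrams are conveniently drawn as dissections of an $n$-gon. We label its corners $0,1,\ldots,n-1$, and place leg $\ell<n$ on the side $(\ell-1,\ell)$ and leg $n$ on the side $(0,n-1)$. For $a<b$ we set
\begin{equation}
X_{ab}\equiv(k_{a+1}+\cdots+k_b)^2\,.
\end{equation}
This is an inverse propagator if $(a,b)$ is a chord, and it vanishes if $(a,b)$ is a side. For the potential $V(\phi)=\sum_{m\geq3}g_m\phi^m/m$, the ordered tree amplitude is
\begin{equation}\label{amp}
\A_n^V=\sum_{D}\;\prod_{Q\in D}g_{|Q|}\prod_{C\in D}\frac{1}{X_C}\,.
\end{equation}
The sum is over all dissections $D$ by non-crossing chords $C$, and $|Q|$ is the number of corners of the cell $Q$. Signs are absorbed into the couplings. We write $\A_n^{\phi^p}$ when $g_m=\delta_{mp}$.

The factor $\PT$ is logarithmic. Its residue is $\pm1$ at the point $P_T$ of each triangulation $T$, and zero for every non-planar tree. Hence, if $h$ is a M\"obius-invariant function such that $h\,\PT$ is logarithmic, (\ref{logrule}) becomes
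\begin{equation}\label{rule}
\chy\PT^2\,h=\sum_T\frac{h(P_T)}{\prod_{C\in T}X_C}\,.
\end{equation}

The hypothesis on $h$ is essential. At four points, with $z\equiv z_2$, the only solution is $z=s_{12}/(s_{12}+s_{23})$, and
\begin{equation}\label{four}
\chy\PT^2\,h=\left(\frac1{s_{12}}+\frac1{s_{23}}\right)h\!\left(\frac{s_{12}}{s_{12}+s_{23}}\right).
\end{equation}
The functions $z$ and $z^2$ agree at the two planar points $z=0,1$. The first integrates to $1/s_{23}$, but the second produces a pole in $s_{13}$. A compact integrand must therefore take the right values at exponentially many points while remaining logarithmic in every non-planar channel.

\section{Triangle Weights, Determinants and CHY Integrands}\label{sec:det}

Consider a triangle with corners $a<i<b$. We call $(a,b)$ its \emph{base}, $i$ its \emph{apex}, and $(a,i)$ and $(i,b)$ its left and right \emph{edges}. A base is either a chord or the side $(0,n-1)$. To every triangle we assign an arbitrary weight $t_{aib}$, which may depend on the momenta but not on the $z$'s.

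For $1\leq\ell\leq j<r\leq n-1$, define the M\"obius invariants
\begin{equation}\label{R}
R^{\,j}_{\ell r}\equiv\frac{(z_{j+1}-z_j)(z_n-z_\ell)(z_n-z_r)}{(z_r-z_\ell)(z_n-z_j)(z_n-z_{j+1})}\,,
\end{equation}
and set $R^{\,j}_{\ell r}=0$ for all other indices, in particular for $\ell=0$ or $r=n$. For each base $(a,b)$, let
\begin{equation}\label{U}
U^{j}_{ab}\equiv R^{\,j}_{a+1,b}+R^{\,j}_{a,b+1}-R^{\,j}_{a,b}-R^{\,j}_{a+1,b+1}\,.
\end{equation}
We form a matrix whose $i$th row collects the triangles with apex $i$,
\begin{equation}\label{N}
N_{ij}[t]\equiv\sum_{a=0}^{i-1}\;\sum_{b=i+1}^{n-1}t_{aib}\,U^{j}_{ab}\,,\qquad 1\leq i,j\leq n-2\,.
\end{equation}
Our first result is that, for every choice of weights,
\begin{equation}\label{master}
\boxed{\;\chy\PT^2\,\det N[t]=\sum_T\;\prod_{(a,i,b)\in T}t_{aib}\;\prod_{C\in T}\frac1{X_C}\;}
\end{equation}
where the sum is over all triangulations of the $n$-gon.

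Let us see how this works at four points. As row vectors in $j$,
\begin{equation}
U_{02}=(1-z)\,(1,-1)\,,\qquad U_{13}=z\,(-1,1)\,,\qquad U_{03}=(z,\,1-z)\,.
\end{equation}
The rows of $N$ are $t_{012}U_{02}+t_{013}U_{03}$ and $t_{123}U_{13}+t_{023}U_{03}$. The terms quadratic in $z$ cancel from the determinant, leaving
\begin{equation}\label{det4}
\det N=(1-z)\,t_{012}t_{023}+z\,t_{013}t_{123}\,.
\end{equation}
By (\ref{four}) this integrates to $t_{012}t_{023}/s_{12}+t_{013}t_{123}/s_{23}$, as it should.

For general $n$, the second difference (\ref{U}) is inverted by a telescoping sum,
\begin{equation}\label{sumrule}
\sum_{a<\ell}\;\sum_{b\geq r}U^{j}_{ab}=R^{\,j}_{\ell r}\,,\qquad 1\leq \ell<r\leq n-1\,.
\end{equation}
If all weights equal one, this gives $N_{ij}=R^{\,j}_{i,i+1}=\delta_{ij}$, and we recover the formula for $\phi^3$-theory. If the weight is one for triangles inside the cells of a fixed dissection and zero otherwise, (\ref{master}) gives the same sum of diagrams as the corresponding polygon graph of ref.~\cite{BBBD}. Other integrands that select sets of cubic diagrams can be found in refs.~\cite{Feng,GHZ}.

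\subsection{Proof of the Determinant Formula}\label{sec:proof}

In view of (\ref{rule}), we must show that $\PT\det N$ is logarithmic, and that $\det N$ at $P_T$ is the product of the weights of $T$. Send $z_n\to\infty$, and put
\begin{equation}
y_j\equiv z_{j+1}-z_j\,,\qquad Z_{\ell r}\equiv z_r-z_\ell=y_\ell+\cdots+y_{r-1}\,,
\end{equation}
with the convention $Z_{0r}=Z_{\ell n}=1$. The $y_1,\ldots,y_{n-2}$ are homogeneous coordinates on $\mathcal{M}_{0,n}$. For $y_{n-2}=1$, the form defined by $\PT$ is $\pm\, d\log y_1\wedge\cdots\wedge d\log y_{n-3}$. The non-zero $R^{\,j}_{\ell r}$ are now $y_j/Z_{\ell r}$, so that
\begin{equation}\label{u}
R^{\,j}_{\ell r}=\frac{\partial\log Z_{\ell r}}{\partial\log y_j}\,,\qquad
U^{j}_{ab}=\frac{\partial\log u_{ab}}{\partial\log y_j}\,,\qquad
u_{ab}\equiv\frac{Z_{a+1,b}\,Z_{a,b+1}}{Z_{a,b}\,Z_{a+1,b+1}}\,.
\end{equation}
For a chord, $u_{ab}$ is the familiar dihedral cross-ratio of dual models (see {\it e.g.}\ refs.~\cite{Brown,ABHY}). It has degree zero in the $y$'s, whereas $u_{0,n-1}=Z_{1,n-1}$ has degree one.

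By (\ref{N}), $N$ is the product of a $z$-independent matrix and the matrix $U$, whose rows are labeled by bases. The Cauchy--Binet formula therefore expresses $\det N$ as a combination, with $z$-independent coefficients, of the minors $\det U_B$, where $B$ is a set of $n-2$ bases. In such a minor, add all other columns to the last. By Euler's identity the new last column has entry $1$ in the row $(0,n-1)$ and $0$ in the row of every chord. So the minor vanishes unless $B$ consists of $(0,n-1)$ and $n-3$ chords $C_1,\ldots,C_{n-3}$. In that case it is, up to sign, the Jacobian of the $\log u_{C}$ with respect to $\log y_1,\ldots,\log y_{n-3}$, and
\begin{equation}
\det U_B\;\,d\log y_1\wedge\cdots\wedge d\log y_{n-3}=\pm\,d\log u_{C_1}\wedge\cdots\wedge d\log u_{C_{n-3}}\,.
\end{equation}
This form is logarithmic whether or not the chords cross. Hence $\PT\det N$ is logarithmic.

Now fix a triangulation $T$. It is built by choosing an apex over the base $(0,n-1)$, and then repeating the process over each edge that is not a side of the $n$-gon. Thus every corner $1,\ldots,n-2$ is the apex of exactly one triangle, and these corners form a rooted binary tree. If $(a,i,b)$ is a triangle of $T$, the corners strictly between $a$ and $b$ are $i$ and its descendants. For a base $C$ of $T$, let $i(C)$ be the apex over it. If $C$ is a chord, let $i^+(C)$ be the parent of $i(C)$. The ratios
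\begin{equation}\label{w}
w_C\equiv y_{i(C)}/y_{i^+(C)}\,,
\end{equation}
one for each chord of $T$, are the standard local coordinates on $\overline{\mathcal{M}}_{0,n}$ that vanish at $P_T$.

Given $\ell<r$, descend from the root until the apex first falls in $\{\ell,\ldots,r-1\}$, and call this apex $c$. Until then the whole interval lies on one side of each apex, so the descent is unambiguous. All other members of the interval are descendants of $c$. Therefore $Z_{\ell r}=y_c\,(1+O(w))$, and $R^{\,j}_{\ell r}$ is regular at $P_T$ with value $\delta_{jc}$. It follows that
\begin{equation}\label{UT}
U^j_C(P_T)=\begin{cases}
\delta_{j,i(C)}&\text{if }C=(0,n-1)\,,\\
\delta_{j,i(C)}-\delta_{j,i^+(C)}&\text{if $C$ is a chord of }T\,,\\
0&\text{otherwise}\,.
\end{cases}
\end{equation}
Indeed, the relations (\ref{sumrule}) determine $U$ uniquely, so it suffices to check that (\ref{UT}) satisfies them. The bases of $T$ with $a<\ell$ and $b\geq r$ are those of $c$ and its ancestors, and the sum of (\ref{UT}) over this chain telescopes to $\delta_{jc}$.

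Finally, insert (\ref{UT}) into (\ref{N}). The bases of $T$ with $a<i<b$ are those of $i$ and its ancestors. So $N_{ij}(P_T)$ vanishes unless $j$ is $i$ or an ancestor of $i$, and the matrix is triangular once ancestors are listed before their descendants. Its diagonal entry $N_{ii}(P_T)$ receives a contribution only from the base of $i$ itself. We conclude that
\begin{equation}\label{value}
\det N(P_T)=\prod_{(a,i,b)\in T}t_{aib}\,,
\end{equation}
and (\ref{master}) follows from (\ref{rule}).

\subsection{Masses and the String Theory Integral}\label{sec:string}

The chord variables $X_{ab}$ are independent coordinates on the space of Mandelstam invariants, and (\ref{master}) is an identity in them. We may therefore replace each by a massive inverse propagator, both in the weights and in the scattering equations. This is the deformation of (\ref{SE}) used in ref.~\cite{DG}, and it extends all our formulas to massive scalars.

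The determinant can also be integrated over the boundary of a disk. If all chords have $X_C>0$, then
\begin{equation}\label{string}
\lim_{\alpha'\to0^+}(\alpha')^{n-3}\!\!\int\limits_{0<z_2<\cdots<z_{n-2}<1}\!\!\frac{dz_2\cdots dz_{n-2}}{y_1\cdots y_{n-2}}\prod_{1\leq\ell<r<n}\!Z_{\ell r}^{\,\alpha' s_{\ell r}}\,\det N=\chy\PT^2\det N\,.
\end{equation}
To see this, associate a triangulation with each generic point of the domain by always choosing the available apex with the largest $y_i$. The region belonging to $T$ is the cube $0<w_C<1$, on which the measure is $\prod_C dw_C/w_C$. On this cube $1\leq Z_{\ell r}/y_c\leq n-2$. The Koba--Nielsen factor is thus $\prod_C w_C^{\alpha'X_C}$ times a function that tends uniformly to one, and $\det N$ is continuous on the closed cube. Since $\alpha' w^{\alpha'X-1}dw$ tends to a point mass $1/X$ at $w=0$, the region contributes $\det N(P_T)/\prod_C X_C$. Summing over $T$ proves (\ref{string}).

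\section{Determinant Representations of Scalar Field Theories}\label{sec:scalars}

Any one higher vertex can be written as a cubic diagram with canceled propagators. To use (\ref{master}), however, we need a single weight for each triangle that does this correctly for all diagrams at once. We give such weights first for a pure $\phi^p$ interaction, and then for an arbitrary potential.

\subsection{Amplitudes of Pure $\phi^p$-Theory}\label{sec:pure}

Let $q=p-2$. Tree diagrams exist only if $q$ divides $n-2$, which we assume. Call a pair $(a,b)$ \emph{physical} if $b-a\equiv1\pmod q$. All sides of the $n$-gon are physical. So is every chord of a dissection into $p$-gons, since $v$ such cells fill a polygon with $vq+2$ corners; this counting also underlies the limit taken in ref.~\cite{CGU}. Define
\begin{equation}\label{tp}
t^{(p)}_{aib}\equiv\begin{cases}
0&\text{if $(a,i)$ is not physical}\,,\\
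1&\text{if $(a,i)$ and $(i,b)$ are physical}\,,\\
X_{ib}&\text{if $(a,i)$ is physical and $(i,b)$ is not}\,.
\end{cases}
\end{equation}
Then the entire amplitude is
\begin{equation}\label{phip}
\boxed{\;\A_n^{\phi^p}=\chy\PT^2\,\det N[t^{(p)}]\;}
\end{equation}

For $n=p=4$, equation (\ref{det4}) gives $\det N=z\,s_{23}$, which integrates to $1$. For the six-point amplitude of $\phi^4$-theory, the four rows of the matrix are
\begin{equation}
N=\begin{pmatrix}
U_{02}+U_{04}+s_{23}\,U_{03}+s_{61}\,U_{05}\\
U_{13}+U_{15}+s_{34}\,U_{14}\\
U_{04}+U_{24}+s_{45}\,(U_{05}+U_{25})\\
U_{15}+U_{35}
\end{pmatrix}.
\end{equation}
Its determinant vanishes at eleven of the fourteen points $P_T$, and the other three give
\begin{equation}
\frac{X_{13}X_{35}}{X_{03}X_{13}X_{35}}+\frac{X_{15}X_{24}}{X_{14}X_{15}X_{24}}+\frac{X_{15}X_{35}}{X_{25}X_{15}X_{35}}
=\frac1{s_{123}}+\frac1{s_{234}}+\frac1{s_{345}}\,.
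\end{equation}

To prove (\ref{phip}) in general, consider a triangulation of non-zero weight. All its left edges are physical. Start at a physical base $(a_0,b)$ and follow right edges, through the triangles $(a_0,a_1,b)$, $(a_1,a_2,b)$, and so on. Each step has $a_j-a_{j-1}\equiv1$, so $b-a_j\equiv1-j\pmod q$. For $0<j<q$ the edge $(a_j,b)$ is not physical. It is therefore a chord, the next triangle exists, and the weight (\ref{tp}) cancels its propagator. The edge $(a_q,b)$ is physical. These $q$ triangles thus form a $p$-gon $(a_0,\ldots,a_q,b)$ with physical boundary and total factor one. Starting from $(0,n-1)$ and repeating the argument, we obtain a dissection into $p$-gons with exactly its propagators.

Conversely, take a dissection into $p$-gons, and draw in each cell all diagonals from its highest corner. Every left edge is then a side of a cell, and hence physical. The two constructions are inverse to each other, so each $\phi^p$ diagram occurs exactly once in (\ref{master}).

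\subsection{Amplitudes for an Arbitrary Potential}\label{sec:mixed}

With mixed vertices, the endpoints of a chord no longer tell us whether it is a propagator. Nor does a triangle know the size of the cell containing it, and hence which coupling it should supply. Both difficulties can be overcome by attaching distinct auxiliary numbers $x_0,\ldots,x_{n-1}$ to the corners.

Couplings with $m>n$ do not enter $\A^V_n$, so we may take $V$ to be a polynomial of degree $d$, with $3\leq d\leq n$. Let $f=V'$. Its divided differences are defined by $f_a=f(x_a)$ and
\begin{equation}\label{dd}
f_{a_1a_2\cdots a_m}\equiv\frac{f_{a_2\cdots a_m}-f_{a_1\cdots a_{m-1}}}{x_{a_m}-x_{a_1}}\,.
\end{equation}
They are polynomials in the $x$'s. In terms of the complete homogeneous symmetric polynomials $h_e$ (see {\it e.g.}\ ref.~\cite{deBoor}),
\begin{equation}\label{ddpoly}
f_{a_1\cdots a_m}=g_m+\sum_{e\geq1}g_{m+e}\,h_e(x_{a_1},\ldots,x_{a_m})\,,\qquad m\geq3\,.
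\end{equation}
Writing $f_Q$ for the divided difference on the corners of a cell $Q$, we define
\begin{equation}\label{ampx}
\A_n^V(x)\equiv\sum_D\;\prod_{Q\in D}f_Q\prod_{C\in D}\frac1{X_C}\,.
\end{equation}
This is a polynomial in $x$, and $\A_n^V(0)=\A_n^V$. The $f_Q$ are the vertices of $\mathrm{tr}\,V(\Phi)$ expanded around a diagonal background with eigenvalues $x_a$. They are well known in this role from generalized Kontsevich models \cite{BCEG}, and sums over dissections weighted by divided differences also occur in ref.~\cite{FL}.

All of these vertices are generated by the single cubic weight
\begin{equation}\label{tV}
t^{V}_{aib}(x)\equiv f_{aib}+\frac{X_{ib}-X_{ai}}{x_b-x_a}\,.
\end{equation}
More precisely, for every potential and all distinct $x_a$,
\begin{equation}\label{general}
\boxed{\;\A_n^V(x)=\chy\PT^2\,\det N[t^V(x)]\;}
\end{equation}
The entries of the matrix are linear in the couplings and the Mandelstam invariants, and its size does not depend on $V$.

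To remove the background, set $x_a=\epsilon a$ and denote the resulting matrix by $N(\epsilon)$. Its determinant is a Laurent polynomial in $\epsilon$. By (\ref{ddpoly}) and (\ref{general}), its integral is an ordinary polynomial of degree at most $(n-2)(d-3)$, with constant term $\A_n^V$. Hence
\begin{equation}\label{vacuum}
\A_n^V=\lim_{\epsilon\to0}\chy\PT^2\det N(\epsilon)
=\chy\PT^2\;\frac1K\sum_{\epsilon^K=1}\det N(\epsilon)\,,
\end{equation}
where $K=(n-2)(d-3)+1$ and the last sum is over the $K$th roots of unity. The second form is exact and involves no limit.

At four points, (\ref{det4}) gives
\begin{equation}
\det N=(1-z)\,f_{012}\Big(f_{023}-\frac{s_{12}}{x_3-x_0}\Big)+z\,f_{123}\Big(f_{013}+\frac{s_{23}}{x_3-x_0}\Big)\,.
\end{equation}
By (\ref{four}), its integral is
\begin{equation}
\frac{f_{012}f_{023}}{s_{12}}+\frac{f_{013}f_{123}}{s_{23}}+\frac{f_{123}-f_{012}}{x_3-x_0}
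\;\xrightarrow{\;x\to0\;}\;\frac{g_3^2}{s_{12}}+\frac{g_3^2}{s_{23}}+g_4\,.
\end{equation}
The quartic vertex has appeared as the difference quotient of two cubic ones. At five points, four triangulations contribute to the term without propagators, which is
\begin{equation}
\frac{1}{x_4-x_0}\left(\frac{f_{234}-f_{123}}{x_4-x_1}-\frac{f_{123}-f_{012}}{x_3-x_0}\right)=f_{01234}\;\xrightarrow{\;x\to0\;}\;g_5\,.
\end{equation}
Similarly, the term whose only propagator is $1/s_{12}$ has the coefficient
\begin{equation}
f_{012}\,\frac{f_{234}-f_{023}}{x_4-x_0}=f_{012}\,f_{0234}\;\xrightarrow{\;x\to0\;}\;g_3\,g_4\,.
\end{equation}

\subsection{Proof of the Reduction to a Cubic Vertex}\label{sec:cubic}

Given (\ref{master}), equation (\ref{general}) is equivalent to the identity
\begin{equation}\label{identity}
\sum_T\;\prod_{(a,i,b)\in T}\left(f_{aib}+\frac{X_{ib}}{x_b-x_a}-\frac{X_{ai}}{x_b-x_a}\right)\prod_{C\in T}\frac1{X_C}=\sum_D\;\prod_{Q\in D}f_Q\prod_{C\in D}\frac1{X_C}\,.
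\end{equation}
Expand the product on the left. Each triangle either cancels the propagator of its right edge, or cancels that of its left edge, or cancels neither and supplies $f_{aib}$. Terms that would cancel a side of the $n$-gon vanish, because $X_{a,a+1}=0$. Every chord of $T$ is an edge of exactly one triangle, so none is canceled twice. The surviving chords form a dissection $D$. For fixed $D$, the triangulations and choices in different cells are independent. The left-hand side is therefore
\begin{equation}
\sum_D\;\prod_{Q\in D}G_Q\prod_{C\in D}\frac1{X_C}\,,
\end{equation}
where $G_Q$ sums the coefficients over all ways to triangulate $Q$ and cancel every one of its diagonals, but none of its sides.

If $Q$ is a triangle, nothing may be canceled, and $G_Q=f_Q$. Now let $Q$ have corners $a_1<\cdots<a_m$ with $m\geq4$, and consider the triangle over its base $(a_1,a_m)$. This triangle can cancel only one of its edges, so the other must be a side of $Q$. There are two possibilities. Either the apex is $a_2$ and the right edge $(a_2,a_m)$ is canceled, or the apex is $a_{m-1}$ and the left edge $(a_1,a_{m-1})$ is canceled. In both cases we are left with the same problem for a cell with one corner fewer. Hence
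\begin{equation}
G_{a_1\cdots a_m}=\frac{G_{a_2\cdots a_m}-G_{a_1\cdots a_{m-1}}}{x_{a_m}-x_{a_1}}\,.
\end{equation}
This is the recursion (\ref{dd}). By induction $G_Q=f_Q$ for every cell, which proves (\ref{identity}) and (\ref{general}).

There is a physical reason for this identity. The field equation $\Box\Phi\propto f(\Phi)$ of a matrix scalar implies $\partial^\mu[\Phi,\partial_\mu\Phi]=0$. This is the conservation of the color current, and it is quadratic in the field whatever the potential.

To make the connection explicit, let $J_{ab}$ be the Berends--Giele current \cite{BG} of legs $a+1,\ldots,b$, computed with the vertices $f_Q$ and with $J_{a,a+1}=1$. Take leg $n$ off shell for the moment. Let $\Phi$ be the upper triangular matrix with diagonal entries $x_a$ and entries $J_{ab}$ above the diagonal. Multiplying out the powers of $\Phi$ gives, for $a<b$,
\begin{equation}
f(\Phi)_{ab}=\sum_{m\geq2}\;\sum_{a=a_1<\cdots<a_m=b}f_{a_1\cdots a_m}\,J_{a_1a_2}\cdots J_{a_{m-1}a_m}=(f_{ab}+X_{ab})\,J_{ab}\,,
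\end{equation}
where the last step is the Berends--Giele recursion. The $(a,b)$ entry of $[\Phi,f(\Phi)]=0$ then reads
\begin{equation}
X_{ab}\,J_{ab}=\sum_{a<i<b}t^V_{aib}\,J_{ai}\,J_{ib}\,.
\end{equation}
This is the recursion of a purely cubic theory with the vertex (\ref{tV}).

\subsection{Comparison with Earlier Representations}\label{sec:compare}

For an amplitude with $v$ vertices of order $p$, the construction of ref.~\cite{BBBD} requires
\begin{equation}
\frac{1}{(p-2)v+1}\binom{(p-1)v}{v}
\end{equation}
integrands, each multiplied by $v$ inverse $\phi^3$ amplitudes. For $p=4$, the formula of ref.~\cite{CHY3} contains at least as many matchings. At ten and twenty points these numbers are $55$ and $246\,675$, while (\ref{phip}) is one determinant of size $8$ or $18$. A generic potential has $20\,793$ diagrams at ten points, and (\ref{general}) is again one determinant of size $8$. Given the weights, $\det N$ can be evaluated in $O(n^4)$ arithmetic operations, and the average in (\ref{vacuum}) has fewer than $n^2$ terms. All our integrands can thus be evaluated in polynomial time, and none has a denominator that depends on the momenta.

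The determinant (\ref{N}) has a tropical precursor. Section~4.1 of ref.~\cite{AFFS} gives a piecewise constant determinant that equals a product of \emph{chord} weights in each cone of the Feynman fan. Section~6.4 of the same paper treats triangle weights by a product of sums of step functions, using a labeling of triangles of which our apex is a special case. Higher vertices are handled there by further constructions, among them auxiliary Wick contractions. Step functions cannot be evaluated on the complex solutions of (\ref{SE}), and the example after (\ref{four}) shows that a rational function with the same planar values need not give the same amplitude. What is new here is a logarithmic integrand for arbitrary triangle weights, together with the weights (\ref{tp}) and (\ref{tV}) that reduce higher vertices to this case.

\section{Conclusions}\label{sec:concl}

We have found that the scattering equations describe higher scalar vertices without any enumeration of diagrams. Each ordered $\phi^p$ amplitude is the integral of $\PT^2$ times one determinant. So is the amplitude (\ref{ampx}) of an arbitrary potential in a diagonal background, and the ordinary amplitude follows from it by (\ref{vacuum}). The potential enters the integrand only through the $n$ numbers $V'(x_a)$.

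Some questions remain. Our matrices single out leg $n$, so cyclic symmetry is visible only after integration, and we have not related (\ref{phip}) to the Pfaffian formula of ref.~\cite{CHY3} solution by solution. For a general potential, we do not know whether a single determinant of this size exists with no auxiliary parameters. Finally, the vertex (\ref{tV}) uses the orientation of a tree towards its root. Current conservation itself is not restricted to trees, and it would be interesting to see whether it leads to a similar reduction of planar loop integrands.

\begin{thebibliography}{99}

\bibitem{CHY1} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{Scattering of Massless Particles in Arbitrary Dimensions}, Phys.\ Rev.\ Lett.\ {\bf 113} (2014) 171601, arXiv:1307.2199.

\bibitem{CHY2} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{Scattering of Massless Particles: Scalars, Gluons and Gravitons}, JHEP {\bf 07} (2014) 033, arXiv:1309.0885.

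\bibitem{CHY3} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{Scattering Equations and Matrices: From Einstein to Yang-Mills, DBI and NLSM}, JHEP {\bf 07} (2015) 149, arXiv:1412.3479.

\bibitem{DG} L.~Dolan and P.~Goddard, \emph{Proof of the Formula of Cachazo, He and Yuan for Yang-Mills Tree Amplitudes in Arbitrary Dimension}, JHEP {\bf 05} (2014) 010, arXiv:1311.5200.

\bibitem{Rules} C.~Baadsgaard, N.~E.~J.~Bjerrum-Bohr, J.~L.~Bourjaily and P.~H.~Damgaard, \emph{Integration Rules for Scattering Equations}, JHEP {\bf 09} (2015) 129, arXiv:1506.06137.

\bibitem{BBBD} C.~Baadsgaard, N.~E.~J.~Bjerrum-Bohr, J.~L.~Bourjaily and P.~H.~Damgaard, \emph{Scattering Equations and Feynman Diagrams}, JHEP {\bf 09} (2015) 136, arXiv:1507.00997.

\bibitem{Dual} C.~Baadsgaard, N.~E.~J.~Bjerrum-Bohr, J.~L.~Bourjaily and P.~H.~Damgaard, \emph{String-Like Dual Models for Scalar Theories}, arXiv:1610.04228.

\bibitem{BLR} P.~Banerjee, A.~Laddha and P.~Raman, \emph{Stokes Polytopes: The Positive Geometry for $\phi^4$ Interactions}, arXiv:1811.05904.

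\bibitem{Raman} P.~Raman, \emph{The Positive Geometry for $\phi^p$ Interactions}, arXiv:1906.02985.

\bibitem{AJK} P.~B.~Aneesh, M.~Jagadale and N.~Kalyanapuram, \emph{Accordiohedra as Positive Geometries for Generic Scalar Field Theories}, arXiv:1906.12148.

\bibitem{Lam} C.~S.~Lam, \emph{CHY Theory for Several Fields}, arXiv:2004.09633.

\bibitem{CGU} F.~Cachazo and B.~Gim\'enez Umbert, \emph{Connecting Scalar Amplitudes using the Positive Tropical Grassmannian}, arXiv:2205.02722.

\bibitem{AFFS} N.~Arkani-Hamed, C.~Figueiredo, H.~Frost and G.~Salvatori, \emph{Tropical Amplitudes for Colored Lagrangians}, arXiv:2402.06719.

\bibitem{Mizera} S.~Mizera, \emph{Scattering Amplitudes from Intersection Theory}, Phys.\ Rev.\ Lett.\ {\bf 120} (2018) 141602, arXiv:1711.00469.

\bibitem{Matsumoto} K.~Matsumoto, \emph{Intersection Numbers for Logarithmic $k$-Forms}, Osaka J.\ Math.\ {\bf 35} (1998) 873.

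\bibitem{MH} S.-J.~Matsubara-Heo, \emph{Localization Formulas of Cohomology Intersection Numbers}, J.\ Math.\ Soc.\ Japan {\bf 75} (2023), arXiv:2104.12584.

\bibitem{Feng} B.~Feng, \emph{CHY-Construction of Planar Loop Integrands of Cubic Scalar Theory}, arXiv:1601.05864.

\bibitem{GHZ} X.~Gao, S.~He and Y.~Zhang, \emph{Labelled Tree Graphs, Feynman Diagrams and Disk Integrals}, arXiv:1708.08701.

\bibitem{Brown} F.~C.~S.~Brown, \emph{Multiple Zeta Values and Periods of Moduli Spaces $\overline{\mathfrak{M}}_{0,n}$}, arXiv:math/0606419.

\bibitem{ABHY} N.~Arkani-Hamed, Y.~Bai, S.~He and G.~Yan, \emph{Scattering Forms and the Positive Geometry of Kinematics, Color and the Worldsheet}, arXiv:1711.09102.

\bibitem{deBoor} C.~de Boor, \emph{Divided Differences}, Surv.\ Approx.\ Theory {\bf 1} (2005) 46.

\bibitem{BCEG} R.~Belliard, S.~Charbonnier, B.~Eynard and E.~Garcia-Failde, \emph{Topological Recursion for Generalised Kontsevich Graphs and $r$-Spin Intersection Numbers}, arXiv:2105.08035.

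\bibitem{FL} M.~S.~Floater and T.~Lyche, \emph{Divided Differences of Inverse Functions and Partitions of a Convex Polygon}, Math.\ Comp.\ {\bf 77} (2008) 2295.

\bibitem{BG} F.~A.~Berends and W.~T.~Giele, \emph{Recursive Calculations for Processes with $n$ Gluons}, Nucl.\ Phys.\ B {\bf 306} (1988) 759.

\end{thebibliography}

\end{document}
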